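\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Cyclicity of bounded zero-free functions]{Cyclicity of bounded zero-free functions\\ from the Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula for the Fourier transform of a Gaussian gives a short proof of
the theorem of El-Fallah, Kellay, and Seip on cyclicity of bounded zero-free
functions in weighted Bergman spaces. The proof works under the weaker
divergence condition of Beurling and Nikolskii, with no convexity assumption
on the weight. A variant covers nonradial weights.
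\end{abstract}

\maketitle

\section{Introduction}

El-Fallah, Kellay, and Seip \cite{EKS} derived two cyclicity theorems from
Carleson's corona theorem. This note derives both from a more elementary
fact: the Fourier transform of a nonzero function with compact support has a
convergent logarithmic integral. The first theorem, which is our main
concern, comes out in a stronger form.

As in \cite{EKS}, a \emph{weight sequence} is a positive nondecreasing
sequence $(\omega(n))_{n\ge0}$ with $\omega(n)\to\infty$ and
$\log\omega(n)=o(n)$. It defines a Hilbert space $\cA^2_\omega$ of analytic
functions $g(z)=\sum a_nz^n$ on the unit disk $\DD$, with norm given by
\[
\|g\|_{\omega}^2=\sum_{n\ge0}\frac{|a_n|^2}{\omega(n)^2}.
\]
We write $[f]$ for the closure of the polynomial multiples of $f$, and call
$f$ \emph{cyclic} if $[f]=\cA^2_\omega$. Polynomials are dense and
multiplication by $z$ is a contraction, so this amounts to $1\in[f]$.

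\begin{thm}\label{main}
Let $\omega$ be a weight sequence such that
\begin{equation}\label{BN}
\sum_{n\ge1}\frac{\log\omega(n)}{n^{3/2}}=\infty.
\end{equation}
Then all zero-free functions in $H^\infty$ are cyclic in $\cA^2_\omega$. In
particular, they are cyclic when
\begin{equation}\label{EKS}
\sum_{n\ge1}\frac{(\log\omega(n))^2}{n^{2}}=\infty.
\end{equation}
\end{thm}

The last assertion is \cite[Theorem 1]{EKS}. It follows from the first
because \eqref{EKS} implies \eqref{BN}. Indeed, if the series in \eqref{BN}
converges, then monotonicity gives $\log\omega(n)=O(\sqrt n)$, and the series
in \eqref{EKS} converges by comparison.

Condition \eqref{BN} is due to Beurling \cite{B}, who showed that, for
regular weights, it characterizes cyclicity of all bounded zero-free
functions in the inductive limit of the spaces $\cA^2_{\omega^k}$. Nikolskii
\cite[\S2.6]{N} proved Theorem~\ref{main} for log-concave $\omega$.
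Log-concavity was removed in \cite{EKS} at the price of replacing \eqref{BN}
by \eqref{EKS}. That proof, which develops an idea of Roberts \cite{R},
selects a sequence of scales adapted to $\omega$, assigns to each a power of
the inner factor, solves a corona problem with bounds at each scale, and
multiplies the solutions. Bergqvist, Limani, and Malman \cite{BLM} later
replaced the corona theorem by an explicit construction, for Bergman spaces
with radial weights subject to a doubling condition. They retain the
reduction to the inner factor and the selection of scales. An elementary
argument for the weights $e^{c\sqrt n}$, in dual form, is given by Malman
\cite[Proposition 6.1]{M}. To our knowledge, the sufficiency of \eqref{BN}
for arbitrary weight sequences is new.

The second theorem concerns growth near a single boundary point. Given a
positive nonincreasing function $\Lambda$ on $(0,2]$ with
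$\Lambda(0^+)=\infty$, let $\cB_\Lambda$ be the Banach space of analytic
functions on $\DD$ for which
\[
\|g\|_\Lambda=\sup_{z\in\DD}|g(z)|e^{-\Lambda(|1-z|)}<\infty.
\]
In spaces with a supremum norm, we take $1\in[f]$ as the definition of
cyclicity.

\begin{thm}\label{point}
The function $I(z)=\exp\bigl(-\frac{1+z}{1-z}\bigr)$ is cyclic in
$\cB_\Lambda$ precisely when $\int_0^2\Lambda(t)\,dt=\infty$.
\end{thm}

This is \cite[Theorem 2]{EKS}; Gevorkyan and Shamoyan \cite{GS} had proved it
for regular $\Lambda$. We add three remarks on the method and its scope.
\vspace{3mm}

\textbf{1.} It is a classical idea, which underlies Nikolskii's use of
quasi-analyticity, to take a functional $L$ annihilating $[f]$ and to apply a
uniqueness theorem to $t\mapsto L(f^t)$, a function that vanishes for
$t\ge1$. What we add is the substitution $t=x^2$. It produces a compactly
supported function on the whole line whose Fourier transform is explicit: if
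$f=e^{-H}$, the transform essentially replaces $H$ by $1/H$, which again has
positive real part. No factorization of $f$, choice of scales, or
quasi-analytic class is needed. Our proof of Theorem~\ref{point} is a
relative of the gap theorems of Levinson and Beurling
\cite[Chapter VII]{Ko}, but does not use them.
\vspace{3mm}

\textbf{2.} Some weights satisfy \eqref{BN} but escape both \cite{N} and
\cite{EKS}. Put $n_j=2^{2^j}$ for $j\ge1$, and let
$\log\omega(n)=\sqrt{n_j}/j$ for $n_j\le n<n_{j+1}$. The series in
\eqref{BN} and \eqref{EKS} then behave like $\sum 1/j$ and $\sum 1/j^2$.
Moreover, $\omega$ lies below the weight of \cite[Remark 2]{EKS}, which has
no log-concave minorant satisfying \eqref{BN}.
\vspace{3mm}

\textbf{3.} For the radial norm $\sup_{\DD}|g(z)|e^{-\Lambda(1-|z|)}$ with
$\Lambda$ continuous, Borichev, El-Fallah, and Hanine \cite{BEH} proved by
the resolvent transform method that $I$ is cyclic if and only if
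\begin{equation}\label{radial}
\int_0^1\sqrt{\Lambda(t)/t}\,dt=\infty.
\end{equation}
It is noted in \cite{BLM} that their method does not seem to reach general
bounded zero-free functions. We show at the end of Section~3 that
\eqref{radial} makes all such functions cyclic.

\section{Proof of Theorem 1}

We need two simple lemmas. The first is the classical uniqueness principle
mentioned above. We write $\widehat\psi(\xi)=\int_\RR\psi(x)e^{-ix\xi}\,dx$.

\begin{lem}\label{unique}
Let $\psi$ be a continuous function on $\RR$ with compact support. Suppose
that $|\widehat\psi(\xi)|\le Ce^{-m(\xi)}$ for all large positive $\xi$,
where $m\ge0$ and $\int^\infty m(\xi)\xi^{-2}\,d\xi=\infty$. Then $\psi=0$.
\end{lem}

\begin{proof}
If $\psi$ is supported in $[-a,a]$, then $F(\xi)=e^{ia\xi}\widehat\psi(\xi)$
is entire and bounded in the upper half-plane. By Jensen's inequality, such a
function either vanishes identically or satisfies
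$\int_\RR(1+\xi^2)^{-1}\log|F(\xi)|\,d\xi>-\infty$; see
\cite[Chapter II, \S4]{G}. The hypothesis excludes the second possibility.
\end{proof}

Multiplying $\omega$ by a constant affects neither \eqref{BN} nor cyclicity,
so we assume that $\omega(0)=1$. Then
$\|g\|_\omega\le\|g\|_{H^2}\le\|g\|_\infty$.

\begin{lem}\label{split}
For $g$ in $H^\infty$ and every integer $n\ge0$,
\[
\|g\|_\omega\le e^{n}\max_{|z|=1/e}|g(z)|+\frac{\|g\|_\infty}{\omega(n)}.
\]
\end{lem}

\begin{proof}
If $g(z)=\sum a_kz^k$, then separating the terms with $k<n$ from the others
gives
\[
\|g\|_\omega^2\le e^{2n}\sum_{k<n}|a_k|^2e^{-2k}
+\frac1{\omega(n)^2}\sum_{k\ge n}|a_k|^2 .
\]
Now use Parseval's identity on the circles $|z|=1/e$ and $|z|=1$.
\end{proof}

In particular, a bounded sequence in $H^\infty$ that converges locally
uniformly also converges in $\cA^2_\omega$.

\subsection*{Proof of Theorem~\ref{main}}
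Let $f\in H^\infty$ be zero-free. After multiplying $f$ by a constant, we can
write $f=e^{-H}$ with $H$ analytic and $\Re H\ge1$ in $\DD$. Let $L$ be a
bounded linear functional on $\cA^2_\omega$ that vanishes on $[f]$. We must
show that $L(1)=0$. Define
\[
\psi(x)=L\bigl(e^{-x^2H}\bigr),\qquad x\in\RR.
\]
Since polynomials are dense in $H^2$, we have $fH^\infty\subset[f]$. For
$|x|\ge1$, the function $e^{-x^2H}=fe^{-(x^2-1)H}$ lies in $fH^\infty$. Hence
$\psi$ is supported in $[-1,1]$.

The map $x\mapsto e^{-x^2H}$ is continuous from $\RR$ to $\cA^2_\omega$ by
Lemma~\ref{split}, and $\|e^{-x^2H}\|_\omega\le e^{-x^2}$. So $\psi$ is
continuous, and the integral $\int_\RR e^{-x^2H}e^{-ix\xi}\,dx$ converges in
$\cA^2_\omega$. It commutes with $L$ and with evaluation at points of $\DD$.
The Gaussian integral therefore gives
\begin{equation}\label{gauss}
\widehat\psi(\xi)=\sqrt\pi\,L(g_\xi),\qquad\text{where}\quad
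g_\xi=\frac{1}{\sqrt H}\exp\Bigl(-\frac{\xi^2}{4H}\Bigr),\quad \xi\in\RR.
\end{equation}

Since $|H|\ge1$ and $\Re(1/H)>0$, we have $\|g_\xi\|_\infty\le1$. By
compactness, there is a $c>0$ such that $\Re\frac1{4H}\ge2c$ on the circle
$|z|=1/e$, and on that circle $|g_\xi|\le e^{-2c\xi^2}$. Lemma~\ref{split}
with $n=\lfloor c\xi^2\rfloor$ yields
\[
\|g_\xi\|_\omega\le e^{-n}+\frac1{\omega(n)}
\le\frac{C}{\omega(\lfloor c\xi^2\rfloor)},
\]
where $C$ is independent of $\xi$ because $\log\omega(n)=o(n)$. Finally, by
\eqref{BN},
\[
\int_1^\infty\frac{\log\omega(\lfloor c\xi^2\rfloor)}{\xi^2}\,d\xi
=\frac{\sqrt c}{2}\int_c^\infty
\frac{\log\omega(\lfloor t\rfloor)}{t^{3/2}}\,dt=\infty .
\]
Thus $\psi=0$ by \eqref{gauss} and Lemma~\ref{unique}, and
$L(1)=\psi(0)=0$. \qed

\section{Proof of Theorem 2}

The role of Lemma~\ref{split} is now played by the inequality
\begin{equation}\label{split2}
\|g\|_\Lambda\le\sup_{z\in\DD,\ |1-z|\ge\delta}|g(z)|
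+e^{-\Lambda(\delta)}\|g\|_\infty,\qquad 0<\delta<2,
\end{equation}
which holds because $\Lambda$ is positive and nonincreasing. In place of
$x^2$ we use $\tau(x)=\sqrt{4+x^2}-2$, and in place of the Gaussian integral
the following estimate.

\begin{lem}\label{kernel}
Put $M=\int_\RR e^{-\tau(x)}\,dx$. If $\Re w\ge1$ and $\xi>0$, then
\[
\Bigl|\int_\RR e^{-\tau(x)w}e^{-ix\xi}\,dx\Bigr|
\le M\min\bigl(1,e^{|w|-\xi}\bigr).
\]
\end{lem}

\begin{proof}
The bound $M$ is immediate. In the strip $|\Im\zeta|\le1$ we have
$\Re(4+\zeta^2)>|\zeta|^2$, so $\tau$ is analytic there and $|\tau'|\le1$.
Hence $|e^{-\tau(x-iy)w}|\le e^{-\tau(x)+|w|}$ for $0\le y\le1$. We may
therefore move the path of integration to $\RR-i$, where
$|e^{-i\zeta\xi}|=e^{-\xi}$. This gives the second bound.
\end{proof}

\subsection*{Proof of Theorem~\ref{point}}
For necessity we follow Keldysh \cite{K}, as is done in \cite{EKS}. Suppose
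that $\Lambda$ is integrable and that $\|p_nI-1\|_\Lambda\to0$ for some
polynomials $p_n$. Since $|I|=1$ on $\TT\setminus\{1\}$, we have
$\log|p_n(\zeta)|\le C+\Lambda(|1-\zeta|)$ almost everywhere on the unit
circle $\TT$, with $C$ independent of $n$. For $0<r<1$, we bound
$\log|p_n(r)|$ by the Poisson integral of its boundary values and let
$n\to\infty$. As $p_n(r)\to1/I(r)$, the result is
\[
1\le C\,\frac{1-r}{1+r}
+\int_{-\pi}^{\pi}\frac{(1-r)^2}{|e^{it}-r|^2}\,
\Lambda(|1-e^{it}|)\,\frac{dt}{2\pi}.
\]
The integrand is at most $\Lambda(2|t|/\pi)$. By dominated convergence, the
right-hand side tends to $0$ as $r\to1$, which is absurd.

Suppose now that $\int_0^2\Lambda(t)\,dt=\infty$. Put $H(z)=2/(1-z)$, so that
$\Re H\ge1$ and $e^{-H}=I/e$. Let $L$ be a bounded linear functional on
$\cB_\Lambda$ that vanishes on $[I]$, and define
\[
\psi(x)=L\bigl(e^{-\tau(x)H}\bigr),\qquad x\in\RR.
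\]
For $t\ge0$, inequality \eqref{split2} shows that $e^{-tH}$ is the limit in
$\cB_\Lambda$ of its dilations $e^{-tH(rz)}$ as $r\to1$, and hence a limit of
polynomials. Multiplying by $I$, we get $e^{-tH}\in[I]$ for $t\ge1$. Thus
$\psi$ has compact support.

By \eqref{split2} again, $x\mapsto e^{-\tau(x)H}$ is continuous from $\RR$ to
$\cB_\Lambda$, with norm at most $e^{-\tau(x)}$. So $\psi$ is continuous and
\[
\widehat\psi(\xi)=L(G_\xi),\qquad\text{where}\quad
G_\xi=\int_\RR e^{-\tau(x)H}e^{-ix\xi}\,dx.
\]
Let $\xi>2$. If $|1-z|\ge4/\xi$, then $|H(z)|\le\xi/2$. Lemma~\ref{kernel}
and \eqref{split2} with $\delta=4/\xi$ therefore give
\[
\|G_\xi\|_\Lambda\le2Me^{-m(\xi)},\qquad
m(\xi)=\min\bigl(\xi/2,\Lambda(4/\xi)\bigr).
\]
The function $m$ is nondecreasing. If $\int^\infty m(\xi)\xi^{-2}\,d\xi$ were
finite, we would have $m(\xi)/\xi\le\int_\xi^\infty m(s)s^{-2}\,ds\to0$, and
so $m(\xi)=\Lambda(4/\xi)$ for large $\xi$. The substitution $t=4/\xi$ would
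then show that $\Lambda$ is integrable. Hence Lemma~\ref{unique} applies, and
$L(1)=\psi(0)=0$. By the Hahn--Banach theorem, $1\in[I]$. \qed

\medskip
We close with the assertion of Remark 3. The radial norm satisfies
\eqref{split2} for $0<\delta<1$, with $1-|z|$ in place of $|1-z|$. It follows
that bounded sequences in $H^\infty$ that converge locally uniformly converge
in this norm, and that every function in $H^\infty$ is a limit of
polynomials. With $f$, $H$, $L$, and $\psi$ as in Section~2, the function
$\psi$ is thus again continuous with compact support, and \eqref{gauss}
holds. Harnack's inequality gives $\Re\frac1{4H(z)}\ge c(1-|z|)$ for some
$c\in(0,1]$. For $\xi>0$, let $\delta(\xi)$ be half the length of the
interval $\{t\in(0,1]:\sqrt{\Lambda(t)/t}\ge\xi\}$, whose left endpoint is
$0$. Then $\Lambda(\delta(\xi))\ge\xi^2\delta(\xi)$, so the radial norm of
$g_\xi$ is at most $2e^{-c\xi^2\delta(\xi)}$. Moreover, $\delta\le1/2$, and
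by Fubini's theorem and \eqref{radial},
\[
\int_0^\infty\delta(\xi)\,d\xi=\frac12\int_0^1\sqrt{\Lambda(t)/t}\,dt=\infty.
\]
Lemma~\ref{unique} with $m(\xi)=c\xi^2\delta(\xi)$ gives $L(1)=0$, and $f$ is
cyclic.

\end{document}
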